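\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{On the approximation of Quantum Max-$d$-Cut beyond product states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Quantum Max-$d$-Cut, the problem of approximating the extremal energy of the $SU(d)$ Heisenberg antiferromagnet on an arbitrary weighted graph. Product states cannot have approximation ratio above $\frac12$, and for every $d\ge3$ the best known ratio was below $\frac12$. We give a classical algorithm, polynomial in both $d$ and the size of the graph, with ratio $\frac23$ for $d=3$ and at least $0.52$ for every $d\ge3$. When the optimum is at least a fraction $1-\varepsilon$ of the total weight, we find a state achieving a fraction $1-O(\varepsilon^{1/3}\log\frac1\varepsilon)$, uniformly in $d$. Neither uniform result can be obtained from states in which the entanglement is confined to blocks of $O(d)$ sites.

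The main tool is a bound on the energy by a semidefinite program, with constants independent of $d$, which we derive from Schur-Weyl duality after transposing the Young diagrams. The program is rounded to a state of free fermions.
\end{abstract}

\section{Introduction}

Approximation algorithms for quantum antiferromagnets on general graphs have received much attention. For the spin $\frac12$ Heisenberg model, known in this context as Quantum Max-Cut, Gharibian and Parekh \cite{GP} obtained the ratio $0.498$ with product states. A single edge shows that product states cannot do better than $\frac12$, a value attained by Parekh and Thompson \cite{PT}. Anshu, Gosset and Morenz \cite{AGM} passed $\frac12$ using entangled states, and later work has raised the ratio above $0.6$; see for example \cite{LP,ALMPS,BBKL}.

The corresponding problem for sites of dimension $d$ is Quantum Max-$d$-Cut, which is QMA-hard \cite{PM}. Its approximation was first studied by Carlson, Jorquera, Kolla, Kordonowy and Wayland \cite{CJKKW}. Their algorithm outputs product states, with ratio $0.372\dots$ for $d=3$ and $\frac12(1-\frac1d)+\Theta(d^{-3})$ for large $d$. Klep, \v{S}trekelj and Vol\v{c}i\v{c} \cite{KSV} gave a convergent hierarchy of relaxations and solved the problem on several families of graphs, and Jorquera et al.\ \cite{JKKSW} gave entangled approximations for a different qudit problem, with interactions of rank one. To our knowledge the ratios of \cite{CJKKW} have not been improved. In particular it has remained open whether the barrier $\frac12$ can be passed for any $d\ge3$.

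We show in Theorem \ref{thm:main} that it can be passed for every $d\ge3$, and by a margin which does not vanish as $d\to\infty$. In Theorem \ref{thm:robust} we show that nearly unfrustrated instances can be nearly solved, with an error independent of $d$. For each fixed $d$, products of small antisymmetric states are enough to pass $\frac12$, as with the matchings of \cite{AGM,LP}. Theorem \ref{thm:barrier} shows that such states cannot give a uniform margin.

The uniform results need two new ingredients. The first is an upper bound on the energy. The usual monogamy inequality says that a site can be antisymmetric with at most $d-1$ others, which says nothing on graphs of degree less than $d$. We instead tensor with the sign representation, so that the relevant Young diagrams have rows of length at most $d$, and realise them in tensor space of large local dimension. There we pick the product vector closest to an eigenspace. Its overlaps solve a semidefinite program, and control the eigenvalue (Theorem \ref{thm:bounds}). The second ingredient is a rounding of this program. We prepare $d$ species of free fermions, and keep one particle at each site.

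Several of our techniques have precedents. Diagonalising commuting central elements through contents and branching rules is the method used for mean-field spin systems by Bj\"ornberg \cite{Bj} and Ryan \cite{Ry}; we apply it to stars. Product vectors of maximal overlap were used by Jeronimo, Wu and Xu \cite{JWX} to prove de Finetti theorems. The fermionic description of $SU(d)$ spins is familiar from Affleck and Marston \cite{AM}. Gaussian states appear in approximation algorithms for fermionic Hamiltonians in \cite{BGKT}, and their use for Quantum Max-Cut is suggested in \cite{STH}. Finally, Theorem \ref{thm:bounds} can be read as a lower bound on eigenvalues of the interchange process. Earlier bounds of this kind are due to Alon and Kozma \cite{AK}, in terms of a mixing time, and to Alon \cite{Al}, whose sharpest estimate concerns diagrams with a long first row.

Section \ref{sec:results} contains the precise statements, and Section \ref{sec:sym} the representation theory. Section \ref{sec:main} proves Theorem \ref{thm:main}, and Section \ref{sec:other} proves Theorems \ref{thm:robust} and \ref{thm:barrier}. These proofs rely on Proposition \ref{prop:fermions} and Theorem \ref{thm:bounds}, which are established independently in Sections \ref{sec:fermions} and \ref{sec:upper}. The circuits preparing our states are described in Appendix \ref{sec:circuits}.

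\subsection{Model and results}\label{sec:results}

Let $d\ge3$ and $V=\{1,\dots,n\}$. Each pair $e=ij$ of distinct vertices, which we call an edge, has a weight $w_e\ge0$, and $W=\sum_ew_e>0$. Let $T_{ij}$ exchange the factors $i$ and $j$ of $(\C^d)^{\otimes n}$, so that $P_{ij}=\frac12(1-T_{ij})$ is the projection on their antisymmetric subspace. We set
\begin{equation}\label{eq:H}
H=\sum_ew_eP_e,\qquad \OPT=\lambda_{\max}(H)=\frac{W}{2}(1+\xi),
\end{equation}
where the last equality defines $\xi\le1$. The energy of a (possibly mixed) state $\omega$ is its expectation $\omega(H)$. If $\omega$ is a product across $i$ and $j$, then $\omega(T_{ij})\ge0$, so $\omega(P_{ij})\le\frac12$.

All our algorithms are classical. We say that an algorithm \emph{finds} a state if it outputs a quantum circuit preparing that state, and that it is \emph{efficient} if its running time is polynomial in $n$, $d$ and the bit length of the input. As usual we ignore the errors from solving semidefinite programs and specifying gates to finite precision; they can be made at most $2^{-p}W$ at a cost polynomial in $p$.

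\begin{thm}\label{thm:main}
There is an efficient deterministic algorithm which, given $d\ge3$ and $w$, finds a state of energy at least $\alpha_d\,\OPT$, where
\[
\alpha_3=\frac23,\qquad \alpha_d=\max\left\{\frac12+\frac1{2d}-\frac1{d^3},\ 0.52\right\}\quad\text{for }d\ge4.
\]
\end{thm}

The following table compares the ratios, rounded down.
\begin{center}
\begin{tabular}{l|ccccc}
$d$ & 3 & 4 & 5 & 10 & 100\\ \hline
Carlson et al.\ \cite{CJKKW} & 0.372 & 0.388 & 0.406 & 0.450 & 0.495\\
Theorem \ref{thm:main} & 0.666 & 0.609 & 0.592 & 0.549 & 0.520
\end{tabular}
\end{center}
We do not claim that these ratios are optimal. The next result gives much more when $\OPT$ is close to $W$.

\begin{thm}\label{thm:robust}
There are an absolute constant $C$ and an efficient randomised algorithm with the following property. Given $d\ge3$, $w$ and $\varepsilon\in(0,\frac12]$ such that $\OPT\ge(1-\varepsilon)W$, it finds a state of expected energy at least
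\[
\left(1-C\varepsilon^{1/3}\log\tfrac1\varepsilon\right)W.
\]
\end{thm}

Call a state \emph{$k$-producible} if it is a mixture of states, each of which is a tensor product over some partition of $V$ into blocks of size at most $k$.

\begin{thm}\label{thm:barrier}
For all $C\ge1$ and $\varepsilon>0$ there are instances, with $d$ arbitrarily large, in which $\OPT\ge(1-\varepsilon)W$ while every $Cd$-producible state has energy at most $(\frac12+\varepsilon)W$.
\end{thm}

We now state the upper bounds behind Theorems \ref{thm:main} and \ref{thm:robust}. A \emph{2-matching} is a set of edges, without repetitions, containing at most two edges at each vertex. Let $\nu W$ be the largest weight of a 2-matching. Let $\M_d$ be the set of real positive semidefinite $n\times n$ matrices $M$ with
\[
M_{ii}=1,\qquad M_{ij}\ge0,\qquad \sum_jM_{ij}\le d\qquad\text{for all }i,j,
\]
and define
\begin{equation}\label{eq:Y}
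Y=\max_{M\in\M_d}\frac1W\sum_ew_eM_e .
\end{equation}
Both $\nu$ and $Y$ can be computed efficiently, together with optimisers. Throughout, $\kappa=1-\frac{\sqrt3}{2}=0.13397\dots$.

\begin{thm}\label{thm:bounds}
For every $d\ge3$ and all weights $w$,
\begin{enumerate}
\item $1-\xi\ge\frac23\big(\kappa(1-2\nu)-0.16\,Y\big)$;
\item $1-Y\le720\,(1-\xi)$.
\end{enumerate}
\end{thm}

\section{The symmetric group}\label{sec:sym}

For the facts recalled here see \cite{FH,OV}. We identify a partition $\lambda\vdash n$ with its Young diagram, and write $S^\lambda$ for the corresponding irreducible representation of $S_n$. Schur-Weyl duality gives, for each $m$,
\begin{equation}\label{eq:SW}
(\C^m)^{\otimes n}=\bigoplus_{\lambda\vdash n,\ \text{at most $m$ rows}}S^\lambda\otimes V^m_\lambda,
\end{equation}
where $V_\lambda^m$ is the irreducible representation of $U(m)$ of highest weight $\lambda$. Every coordinate of every weight of $V^m_\lambda$ is at most $\lambda_1$.

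An inequality between self-adjoint elements of $\C S_n$ will mean that it holds in every unitary representation. Put
\[
D_{ij}=1-(ij),\qquad \Delta_w=\sum_ew_eD_e,
\]
and let $\Sigma_{ijk}$ be the average of the six permutations of $\{i,j,k\}$. Note that $D_{ij}\ge0$. The operator $2(W-H)=\sum_ew_e(1+T_e)$ is the action of $\Delta_w$ on $(\C^d)^{\otimes n}$ tensored with the sign representation. Tensoring with the sign transposes diagrams, so \eqref{eq:SW} gives
\begin{equation}\label{eq:twist}
(1-\xi)W=\min_{\lambda\vdash n,\ \lambda_1\le d}\ \lambda_{\min}\big(\Delta_w|_{S^\lambda}\big).
\end{equation}

The content of the box in row $r$ and column $s$ is $s-r$. The sum of all transpositions of $S_k$ is central, and acts on $S^\mu$ by the sum $c(\mu)$ of the contents of $\mu$. Let $J\subset V$ have size $k$, and let $v\notin J$. The element $X=\sum_{j\in J}(vj)$ is the difference of the sums of transpositions of $J\cup\{v\}$ and of $J$, and it commutes with the latter. By the branching rule, on each joint eigenspace the sum of transpositions of $J$ equals $c(\mu)$ for some $\mu\vdash k$, and $X$ equals the content of a box added to $\mu$. In $(\C^d)^{\otimes n}$ this box lies in one of the first $d$ rows. We recover the known monogamy inequality (see \cite{KSV})
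\begin{equation}\label{eq:star}
\sum_{j\in J}T_{vj}\ge-(d-1).
\end{equation}
The same decomposition gives the following lemma. Inequality \eqref{eq:octopus} in its proof is the equal-weight case of the octopus inequality of Caputo, Liggett and Richthammer \cite{CLR}.

\begin{lem}\label{lem:star}
If $|J|=k\ge2$ and $v\notin J$, then
\[
\sum_{\{j,l\}\subset J}(1-\Sigma_{vjl})\le\frac{2k-1}{3}\sum_{j\in J}D_{vj}.
\]
\end{lem}

\begin{proof}
Consider a joint eigenspace as above, and let $m=k-\mu_1$. Listing the boxes of $\mu$ below the first row, row by row, the $i$th has content at least $-i$. Hence $c(\mu)\ge\binom{k-m}{2}-\binom{m+1}{2}$, that is, $\binom k2-c(\mu)\le km$. The added box has content at most $\mu_1$, so $k-X\ge m$. Therefore
\begin{equation}\label{eq:octopus}
\sum_{\{j,l\}\subset J}D_{jl}\le k\sum_{j\in J}D_{vj}.
\end{equation}
The element $D_{vj}+D_{vl}+D_{jl}$ acts on the trivial, standard and sign representations of $S_3$ by $0$, $3$ and $6$, so it is at least $3(1-\Sigma_{vjl})$. Sum over $\{j,l\}$ and use \eqref{eq:octopus}.
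\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The algorithm constructs two states and returns the one with the better guarantee. In this section $h=1/d$.

The first is a \emph{block state}. Partition $V$ into blocks of size at most $d$, and put each block in the maximally mixed state on its antisymmetric subspace. An edge inside a block has $\omega(T_e)=-1$. Every one-site marginal is maximally mixed, so an edge between blocks has $\omega(T_e)=h$. If the edges inside blocks have total weight $gW$, then
\begin{equation}\label{eq:block}
\frac{2}{W}\,\omega(H)=1-h+(1+h)g.
\end{equation}

We obtain blocks by cutting cycles, a standard device in packing problems (see for example \cite{HR}). A cycle of length $\ell\le d$ is kept as one block. If $\ell>d$, we can delete $\lceil\ell/d\rceil$ edges so that each remaining arc has at most $d$ vertices. Some rotation of this pattern deletes at most a fraction $\lceil\ell/d\rceil/\ell\le2/(d+1)$ of the weight. A path is treated as a cycle with one edge of weight zero. In all cases the blocks keep at least a fraction $\frac{d-1}{d+1}$ of the weight. Applying this to a 2-matching of maximum weight, and using $(1+h)\frac{d-1}{d+1}=1-h$, we find a state with
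\begin{equation}\label{eq:b1}
\frac2W\,\omega(H)\ge b_1:=(1-h)(1+\nu).
\end{equation}

To compare this with $\OPT$, take an optimal state $\omega_*$ and put $x_e=\max\{0,-\omega_*(T_e)\}$. By \eqref{eq:H} and \eqref{eq:star},
\begin{equation}\label{eq:x}
0\le x_e\le1,\qquad \sum_{e\ni v}x_e\le d-1\ \text{ for all }v,\qquad \sum_ew_ex_e\ge\xi W .
\end{equation}

\begin{lem}\label{lem:nu}
If $d\ge4$, then $\nu\ge2(d+1)\xi/d^2$.
\end{lem}

\begin{proof}
For a set $F$ of edges write $z(F)=\sum_{e\in F}z_e$, and let $E[U]$ be the set of edges inside $U\subset V$. By a theorem of Edmonds \cite{Ed}, \cite[Chapter 30]{Sch}, a vector $z$ is a convex combination of indicators of 2-matchings if and only if $0\le z_e\le1$, $\sum_{e\ni v}z_e\le2$ for all $v$, and
\begin{equation}\label{eq:blossom}
z(E[U])+z(F)\le|U|+\frac{|F|-1}{2}
\end{equation}
whenever $F$ is a set of an odd number of edges, each with exactly one endpoint in $U$. By \eqref{eq:x} it is enough to check these conditions for $z=2(d+1)x/d^2$. The first two are immediate.

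Write $u=|U|$ and $f=|F|$. From $2x(E[U])+x(F)\le(d-1)u$ and $x(F)\le f$ we get
\[
z(E[U])+z(F)\le u-\frac{u}{d^2}+\frac{(d+1)f}{d^2}.
\]
This gives \eqref{eq:blossom} if $f\ge3$, because $(d+1)/d^2\le\frac13$. It also does so if $f=1$ and $u\ge d+1$. Suppose $f=1$ and $u\le d$. Treating separately the edges at the endpoint of $F$ in $U$, we have
\[
x(E[U])+x(F)\le\binom{u-1}{2}+\min\{u,d-1\}\le\frac{u(d-1)}{2}.
\]
The last step is an equality for $u=d$, and is equivalent to $u(d-u)\ge2$ for $u<d$. Multiplying by $2(d+1)/d^2\le2/(d-1)$ gives \eqref{eq:blossom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let first $d=3$. By \eqref{eq:x}, the symmetric matrix with off-diagonal entries $x_{ij}/2$ can be made doubly stochastic by a choice of its diagonal. By Birkhoff's theorem, a permutation $\sigma$ maximising $\sum_iw_{i\sigma(i)}$ (with $w_{ii}=0$) has value at least $\sum_ew_ex_e\ge\xi W$. Such a $\sigma$ can be found efficiently. Make each 2-cycle of $\sigma$ a block, and cut the longer cycles as above. In both cases we keep at least half of the contribution of the cycle, so $g\ge\xi/2$. Then \eqref{eq:block} is at least $\frac23(1+\xi)$, as required.

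Now let $d\ge4$. Lemma \ref{lem:nu} gives
\begin{equation}\label{eq:b1xi}
b_1\ge1-h+2h(1-h^2)\xi .
\end{equation}
With $\alpha=\frac12(1+h-2h^3)$, the right side equals $\alpha(1+\xi)+\frac12(1-3h+2h^3)(1-\xi)$, which is at least $\alpha(1+\xi)$. So the block state has ratio $\alpha$. This proves the theorem for $d\le24$, where $\alpha>0.52$.

Let $d\ge25$, so that $h\le0.04$ and $\alpha<0.52$. Take a maximiser $M$ in \eqref{eq:Y}. Its entries are non-negative and its row sums are at most $d$, so its eigenvalues are at most $d$. Proposition \ref{prop:fermions}, with $K=M$ and $\rho=h$, provides a second state, for which
\[
2\omega(P_e)\ge1-h+qM_e^2,\qquad q=1-2(1-h)^d+(1-2h)^d .
\]
Since $(1-2/d)^d$ increases with $d$, we have $q\ge1-2\mathrm{e}^{-1}+0.92^{25}>0.388$. By Jensen's inequality this state satisfies
\[
\frac2W\,\omega(H)\ge b_2:=1-h+0.388\,Y^2 .
\]

Define $t$ by $1+t=0.52(1+\xi)$. We must show that $\max\{b_1,b_2\}\ge1+t$; suppose not. From $1+t>1-h\ge0.96$ we get $\xi>0.84$. Then \eqref{eq:b1xi} gives
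\[
t>h\big(2\xi(1-h^2)-1\big)>0,
\]
and so $\xi>\frac{12}{13}$. Using this in the same inequality gives $t>\frac56h$, whence $t+h<2.2\,t$. The assumptions $b_1<1+t$ and $b_2<1+t$ now yield
\[
\nu<\frac{2.2\,t}{0.96}<2.3\,t,\qquad Y<\sqrt{\frac{2.2\,t}{0.388}}<2.4\sqrt t .
\]
By part 1 of Theorem \ref{thm:bounds},
\[
1-\xi>0.0893-0.42\,t-0.256\sqrt t .
\]
On the other hand $1-\xi=(1-25t)/13<0.077-1.92\,t$. Hence $0.0123+1.5\,t<0.256\sqrt t$. This is impossible, since the left side is at least $2\sqrt{0.0123\cdot1.5\,t}>0.27\sqrt t$.
\end{proof}

\section{Proofs of Theorems \ref{thm:robust} and \ref{thm:barrier}}\label{sec:other}

Both proofs use Proposition \ref{prop:fermions} in the following form, which is \eqref{eq:loss} below. If $K$ is a real positive semidefinite matrix with unit diagonal and $\rho K\le I$, then we can find a state with
\begin{equation}\label{eq:loss0}
1-\omega(P_{ij})\le1-K_{ij}^2+2\mathrm{e}^{-\rho d}.
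\end{equation}
The error is small only if the norm of $K$ is much less than $d$. To arrange this in Theorem \ref{thm:robust}, we first remove the regions where $M$ has nearly full rows, and use block states there. The random radius in this step follows C\u{a}linescu, Karloff and Rabani \cite{CKR}.

\begin{proof}[Proof of Theorem \ref{thm:robust}]
Let $\eta=1440\,\varepsilon$. Since $1-\xi\le2\varepsilon$, part 2 of Theorem \ref{thm:bounds} shows that a maximiser $M$ in \eqref{eq:Y} satisfies
\begin{equation}\label{eq:eta}
\sum_ew_e(1-M_e)\le\eta W .
\end{equation}
Put $r=\eta^{1/6}$ and $L=\log(1/\eta)$. We may assume $r\le\frac16$, since otherwise the claim is trivial for large $C$.

As $M$ is a Gram matrix of unit vectors, $\dist(i,j)=\sqrt{1-M_{ij}}$ is a pseudometric. The bound on the row sums shows that the closed balls satisfy
\begin{equation}\label{eq:balls}
|B(i,s)|\le\frac{d}{1-s^2},\qquad 0\le s<1.
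\end{equation}
Call $i$ \emph{dense} if $|B(i,r)|\ge d/L$. Choose a maximal set of dense vertices at mutual distances greater than $2r$, call its elements \emph{centres}, and order them. Choose $R$ uniformly in $[2r,3r]$. Assign each vertex to the first centre within distance $R$ of it, if there is one. This defines clusters, and a set $U$ of unassigned vertices. By maximality, no vertex of $U$ is dense.

The balls of radius $r$ about the centres are disjoint. Those whose centres lie in $B(i,3r)$ are contained in $B(i,4r)$, so by \eqref{eq:balls} there are at most $L/(1-16r^2)\le2L$ of them. Say that $ij$ is \emph{separated} unless $i$ and $j$ lie in the same cluster or both lie in $U$. This requires that some ball $B(c,R)$ about a centre contain exactly one of $i,j$. There are at most $4L$ candidates for $c$, and for each the probability is at most $\dist(i,j)/r$. By \eqref{eq:eta} and the Cauchy-Schwarz inequality, the separated edges have expected weight at most $4L\sqrt\eta\,W/r$.

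By \eqref{eq:balls} each cluster has at most $d/(1-9r^2)$ vertices. If it has more than $d$, keep a uniformly random subset of size $d$. A given vertex is discarded with probability at most $9r^2$. Put the kept part of each cluster in the maximally mixed antisymmetric state, and each discarded vertex in the maximally mixed state.

If $U$ is non-empty, let $m=1+\lceil r^{-2}\log L\rceil$ and $K_{ij}=(M_{ij})^m$ for $i,j\in U$. The matrix $K$ is positive semidefinite by the Schur product theorem. Since $i\in U$ is not dense,
\[
\sum_{j\in U}K_{ij}\le|B(i,r)|+(1-r^2)^{m-1}\sum_jM_{ij}\le\frac{2d}{L}.
\]
So we may use the state \eqref{eq:loss0} on $U$, with $\rho=L/(2d)$. An edge $e$ inside $U$ then has $1-\omega(P_e)\le2m(1-M_e)+2\sqrt\eta$.

An edge inside the kept part of a cluster has $\omega(P_e)=1$, and every edge has $\omega(P_e)\ge0$. Altogether the expectation of $1-\omega(H)/W$ is at most
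\[
\frac{4L\sqrt\eta}{r}+18r^2+2m\eta+2\sqrt\eta=O\big(\eta^{1/3}L\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
Fix a small $\delta>0$, let $V=\{\pm1\}^N$ and $n=2^N$, and let $N\to\infty$. Take $x$ uniform in $V$, and obtain $y$ by flipping each coordinate independently with probability $\delta$. The weight of an edge is the probability that it equals $\{x,y\}$, so $W=1-o(1)$. Let $d=\lceil n/(\delta N)\rceil$.

The matrix $K_{xy}=x\cdot y/N$ is positive semidefinite, with unit diagonal and norm $n/N$. Take $\rho=N/n$ in \eqref{eq:loss0}, so that $\rho d\ge1/\delta$. The mean of $K_{xy}^2$ is at least $(1-2\delta)^2$, so
\[
\OPT\ge\big(1-4\delta-2\mathrm{e}^{-1/\delta}-o(1)\big)W .
\]

By the small-set expansion theorem for the hypercube \cite[Section 9.5]{OD}, a set $S$ of density $a$ satisfies $\mathbb{P}(x\in S,\,y\in S)\le a^{1/(1-\delta)}$. In a partition into blocks of size at most $Cd$, the edges inside blocks therefore have weight at most $(Cd/n)^{\delta/(1-\delta)}=o(1)$. In a product state over the blocks, each other edge has $\omega(P_e)\le\frac12$. So every $Cd$-producible state has energy at most $(\frac12+o(1))W$. Choose $\delta$ small and then $N$ large.
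\end{proof}

\section{Free fermions}\label{sec:fermions}

\begin{prop}\label{prop:fermions}
Let $d\ge3$, let $K$ be a real positive semidefinite $n\times n$ matrix with unit diagonal, and let $\rho>0$ satisfy $\rho K\le I$. One can efficiently find a state $\omega$ on $(\C^d)^{\otimes n}$ such that, for all $i\ne j$,
\begin{equation}\label{eq:fermions}
2\omega(P_{ij})\ge1-\frac1d+\Big(1+\frac1d\Big)qK_{ij}^2,\qquad q=1-2(1-\rho)^d+(1-2\rho)_+^d .
\end{equation}
In particular,
\begin{equation}\label{eq:loss}
1-\omega(P_{ij})\le1-K_{ij}^2+2\mathrm{e}^{-\rho d}.
\end{equation}
\end{prop}

\begin{proof}
Note that $\rho\le1$. Take fermionic modes $c_{ia}$, with a site $i\in V$ and a colour $a\in\{1,\dots,d\}$. As $0\le\rho K\le I$, there is a gauge-invariant quasi-free state $\langle\cdot\rangle$ with
\[
\langle c_{ia}^*c_{jb}\rangle=\delta_{ab}\,\rho K_{ij}.
\]
Expectations of products of even operators belonging to different colours factorise. Ordering the modes site by site identifies the Fock space with $\bigotimes_i\bigwedge(\C^d)$, in such a way that $c_{ia}^*c_{ib}$ acts on the $i$th factor only. Let $N_{ia}=c_{ia}^*c_{ia}$ and $N_i=\sum_aN_{ia}$.

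We apply the following channel at each site. Measure the particle number $k$. If $k=0$, output the maximally mixed qudit. If $k\ge1$, apply the isometry
\begin{equation}\label{eq:iso}
\textstyle\bigwedge^k(\C^d)\to\C^d\otimes\bigwedge^{k-1}(\C^d),\qquad \phi\mapsto k^{-1/2}\sum_a|a\rangle\otimes c_a\phi,
\end{equation}
and keep the first factor. The adjoint channel sends $|a\rangle\langle b|$ to $c_{ia}^*c_{ib}/N_i$ on $\{N_i\ge1\}$, and to $\delta_{ab}/d$ on $\{N_i=0\}$. Let $\omega$ be the resulting state; its preparation is discussed in Appendix \ref{sec:circuits}.

Fix $i\ne j$, put $y=K_{ij}^2$, and let $A$ be the probability that both sites are occupied. Since $T_{ij}=\sum_{a,b}|a\rangle\langle b|\otimes|b\rangle\langle a|$,
\begin{equation}\label{eq:T}
\omega(T_{ij})=\frac{1-A}{d}+\sum_{a,b}\left\langle\frac{c_{ia}^*c_{ib}c_{jb}^*c_{ja}}{N_iN_j}\right\rangle,
\end{equation}
where the fraction is zero if either site is empty. By Wick's rule $\langle N_{ia}N_{ja}\rangle=\rho^2(1-y)$, so the generating function of one colour is
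\[
G(s,t)=\big\langle(1-s)^{N_{ia}}(1-t)^{N_{ja}}\big\rangle=1-\rho s-\rho t+\rho^2(1-y)st .
\]
All integrals below are over $(s,t)\in[0,1]^2$. We use $1/(N_iN_j)=\iint(1-s)^{N_i-1}(1-t)^{N_j-1}$.

A term of \eqref{eq:T} with $a=b$ has numerator $N_{ia}N_{ja}$, and on its support the colour $a$ contributes exactly one particle to each site. These terms sum to
\[
Z=d\rho^2(1-y)\iint G^{d-1}.
\]
For $a\ne b$ the numerator is $-(c_{ia}^*c_{ja})(c_{jb}^*c_{ib})$, and on its support the colours $a,b$ together contribute exactly one particle to each site. These terms sum to $-X$, where
\[
X=d(d-1)\rho^2y\iint G^{d-2}.
\]
By inclusion and exclusion, $A=\iint\partial_s\partial_t(G^d)$. We have $\partial_s\partial_tG=\rho^2(1-y)$ and $\partial_sG\,\partial_tG=G\,\partial_s\partial_tG+\rho^2y$, and so $A=dZ+X$. Substituting in \eqref{eq:T},
\[
\omega(T_{ij})=\frac{1-A}{d}+Z-X=\frac1d-\Big(1+\frac1d\Big)X .
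\]
Finally $G$ is non-negative on $[0,1]^2$, so $G\ge(1-\rho s-\rho t)_+$, and
\[
X\ge y\iint\partial_s\partial_t\,(1-\rho s-\rho t)_+^d=qy .
\]
This proves \eqref{eq:fermions}. Since $qy\le1$, the right side of \eqref{eq:fermions} is at least $2qy$. Then \eqref{eq:loss} follows from $1-qy\le(1-y)+(1-q)$ and $1-q\le2\mathrm{e}^{-\rho d}$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

It remains to prove Theorem \ref{thm:bounds}. The first lemma below expresses an eigenvalue as the value of a multilinear form of norm one, and produces a matrix in $\M_d$. The second shows that symmetrising three vectors decreases such a form, unless the vectors overlap. Symmetrising only two vectors need not decrease it, which is why Lemma \ref{lem:star} passes from transpositions to the elements $\Sigma_{vjl}$.

\subsection{Product vectors of maximal overlap}

Inner products are linear in the second argument.

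\begin{lem}\label{lem:argmax}
Let $A\in\C S_n$ be self-adjoint, and let $\theta$ be an eigenvalue of $A$ on $S^\lambda$, where $\lambda_1\le d$. There are unit vectors $u_1,\dots,u_n\in\C^n$ and a linear functional $f$ on $(\C^n)^{\otimes n}$ such that, with $u=u_1\otimes\dots\otimes u_n$:
\begin{enumerate}
\item $|f(v_1\otimes\dots\otimes v_n)|\le\prod_i\|v_i\|$ for all $v_1,\dots,v_n$;
\item $f(u)=1$ and $f(Au)=\theta$;
\item the matrix $M_{ij}=|\langle u_i,u_j\rangle|^2$ lies in $\M_d$.
\end{enumerate}
\end{lem}

\begin{proof}
Use \eqref{eq:SW} with $m=n$, so that every diagram occurs. Let $\Pi$ be the orthogonal projection on the $\theta$-eigenspace of $A$ within the summand $S^\lambda\otimes V_\lambda^n$. It commutes with $U(n)$. Choose a unit product vector $u$ maximising $\|\Pi u\|$. The maximum is positive, as product vectors span the space. Define
\[
f(v)=\frac{\langle\Pi u,v\rangle}{\|\Pi u\|^2}=\frac{\langle\Pi u,\Pi v\rangle}{\|\Pi u\|^2}.
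\]
Part 1 follows from the choice of $u$, and part 2 from $A\Pi u=\theta\Pi u$.

The linear functional $v\mapsto f(u_1\otimes\dots\otimes v\otimes\dots\otimes u_n)$, with $v$ in position $i$, has norm at most $1$ and takes the value $1$ at $u_i$. It therefore equals $\langle u_i,v\rangle$. For a unit vector $z$, let $N_z$ be the sum over all positions of the projection on $z$. This operator comes from the Lie algebra of $U(n)$, so it commutes with $\Pi$. Its eigenvalues on $V_\lambda^n$ are coordinates of weights, and so are at most $\lambda_1\le d$. Hence
\[
\sum_i|\langle u_i,z\rangle|^2=f(N_zu)=\frac{\langle\Pi u,N_z\Pi u\rangle}{\|\Pi u\|^2}\le d .
\]
Taking $z=u_j$ bounds the row sums of $M$. Finally, $M$ is the Gram matrix of the projections on the $u_i$, so it is positive semidefinite.
\end{proof}

\begin{lem}\label{lem:three}
Let $F$ be a symmetric trilinear form on $\C^n$ with $|F(v,v,v)|\le\|v\|^3$ for all $v$. Let $u_0,u_1,u_2$ be unit vectors, and $m=\frac12\big(|\langle u_0,u_1\rangle|^2+|\langle u_0,u_2\rangle|^2\big)$. Then
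\[
1-|F(u_0,u_1,u_2)|\ge\psi(m):=\max\left\{\kappa-0.16\,m,\ \frac{1-m}{20}\right\}.
\]
\end{lem}

\begin{proof}
With $a_\pm=\frac12(u_1\pm u_2)$ we have $F(u_0,u_1,u_2)=F(u_0,a_+,a_+)-F(u_0,a_-,a_-)$, and
\[
\|a_+\|^2+\|a_-\|^2=1,\qquad|\langle u_0,a_+\rangle|^2+|\langle u_0,a_-\rangle|^2=m .
\]
Both bounds to be proved are affine in $m$, so it suffices to treat the case $u_1=u_2=a$. Changing the phase of $u_0$, we may assume $\langle a,u_0\rangle=c=\sqrt m$. Write $p(v)=F(v,v,v)$.

Expanding the cube gives
\[
F(u_0,a,a)=\frac{\sqrt2}{3}\cdot\frac14\sum_{\zeta^4=1}\bar\zeta\,p\Big(a+\frac{\zeta u_0}{\sqrt2}\Big).
\]
Here $\|a+\zeta u_0/\sqrt2\|^2=\frac32(1+z\,\mathrm{Re}\,\zeta)$, with $z=2\sqrt2\,c/3<1$. The function $\frac12\big((1+z)^{3/2}+(1-z)^{3/2}\big)$ is a power series in $z^2$ with non-negative coefficients, equal to $1$ at $z=0$ and to $\sqrt2$ at $z=1$. So it is at most $1+(\sqrt2-1)z^2$ on $[0,1]$, and
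\[
|F(u_0,a,a)|\le\frac{\sqrt3}{2}\Big(1+\frac{\sqrt2-1}{2}\cdot\frac{8m}{9}\Big)\le\frac{\sqrt3}{2}+0.16\,m .
\]
This is the first bound.

Let $s=\sqrt{1-m}$. If $s\ge\frac12$, the first bound implies the second, because $1.027-0.16s^2\le1-s^2/20$. If $s=0$ there is nothing to prove. Otherwise $0<s<\frac12$; write $u_0=ca+sb$, with $b$ a unit vector orthogonal to $a$. Put $t_\pm=(1\pm\mathrm{i})s/(3c)$. The averages of $t_\pm$, $t_\pm^2$ and $t_\pm^3$ are $s/(3c)$, $0$ and $-2s^3/(27c^3)$. Therefore
\[
F(u_0,a,a)=\frac c2\big(p(a+t_+b)+p(a+t_-b)\big)+\frac{2s^3}{27c^2}\,p(b).
\]
Using $|t_\pm|^2=2s^2/(9c^2)$, and then $(1-x)^{3/2}\le(1-x)(1-x/2)$, we obtain
\[
|F(u_0,a,a)|\le\frac{(1-\frac79s^2)^{3/2}+\frac2{27}s^3}{c^2}\le1-\frac{s^2}{c^2}\Big(\frac16-\frac{49s^2}{162}-\frac{2s}{27}\Big).
\]
For $s\le\frac12$ the last bracket exceeds $\frac1{20}$.
\end{proof}

By a \emph{path} $(v;j,l)$ we now mean a vertex $v$ together with an unordered pair $\{j,l\}$ of other vertices. Its edges are $vj$ and $vl$.

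\begin{prop}\label{prop:paths}
Let $\pi_{v;j,l}\ge0$ be weights on paths such that $\sum\pi_{v;j,l}(1-\Sigma_{vjl})\le\Delta_w$. Then there is $M\in\M_d$ with
\[
(1-\xi)W\ge\sum\pi_{v;j,l}\ \psi\Big(\frac{M_{vj}+M_{vl}}{2}\Big).
\]
\end{prop}

\begin{proof}
Let $A=\sum\pi_{v;j,l}(1-\Sigma_{vjl})$. By \eqref{eq:twist}, $A$ has an eigenvalue $\theta\le(1-\xi)W$ on some $S^\lambda$ with $\lambda_1\le d$. Take $u$, $f$ and $M$ from Lemma \ref{lem:argmax}. Then
\[
\theta=f(Au)\ge\sum\pi_{v;j,l}\big(1-|f(\Sigma_{vjl}u)|\big).
\]
Fix the vectors $u_i$ in all positions other than $v,j,l$. Then $f\circ\Sigma_{vjl}$ defines a symmetric trilinear form in the three remaining positions. It satisfies the hypothesis of Lemma \ref{lem:three}, which we apply to $u_v,u_j,u_l$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bounds}}

\begin{proof}[Proof of part 1]
As long as some vertex has five incident edges of positive weight, subtract the smallest of these five weights from each of them. Every step makes one more weight zero. We end with $w=w'+w''$, where $w'$ is a non-negative combination of stars with five edges, and the support of $w''$ has maximum degree at most $4$. That support is a subgraph of a 4-regular graph, so by Petersen's 2-factor theorem it is a union of two 2-matchings. Hence
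\[
\sum_ew'_e\ge(1-2\nu)W .
\]

Each star with coefficient $\beta$ contains ten paths; let it contribute $\beta/3$ to the weight $\pi$ of each. Lemma \ref{lem:star} with $k=5$ gives $\sum\pi_{v;j,l}(1-\Sigma_{vjl})\le\Delta_{w'}\le\Delta_w$, so Proposition \ref{prop:paths} applies. Each edge of a star lies in four of its paths. Using $\psi(m)\ge\kappa-0.16\,m$ and $M_e\ge0$, we find
\[
(1-\xi)W\ge\frac23\sum_ew_e'(\kappa-0.16\,M_e)\ge\frac23\big(\kappa(1-2\nu)-0.16\,Y\big)W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part 2]
Let $W_v=\sum_{e\ni v}w_e$; we may ignore vertices with $W_v=0$. For $e=ij$ let $a_e=W_i+W_j-2w_e$ be the total weight of the edges adjacent to $e$. Take $\pi_{v;j,l}=w_{vj}w_{vl}/(2W_v)$. The paths containing an edge $e=ij$ with $w_e>0$ have total weight
\[
w_e'=\frac{w_e}{2}\Big(\frac{W_i-w_e}{W_i}+\frac{W_j-w_e}{W_j}\Big).
\]
Since $W_i,W_j\le w_e+a_e$, we have
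\[
w_e\ge w_e'\ge\frac{w_ea_e}{2(w_e+a_e)}\ge\frac14\min\{w_e,a_e\}.
\]
Lemma \ref{lem:star} with $k=2$ reads $1-\Sigma_{vjl}\le D_{vj}+D_{vl}$, so Proposition \ref{prop:paths} applies. Using $\psi(m)\ge(1-m)/20$, we get $M\in\M_d$ with $\sum_ew'_e(1-M_e)\le40(1-\xi)W$, and so
\begin{equation}\label{eq:min}
\sum_e\min\{w_e,a_e\}(1-M_e)\le160\,(1-\xi)W .
\end{equation}

Call $e$ \emph{heavy} if $w_e>a_e$, and \emph{light} otherwise. The heavy edges form a matching. We modify $M$ so that it equals $1$ on them. Write $M_{ij}=z_i\cdot z_j$ with real unit vectors $z_i$. For each heavy edge $e=ij$ let
\[
z_i'=z_j'=M_e\,\frac{z_i+z_j}{2}+\zeta_e ,
\]
where the $\zeta_e$ are orthogonal to each other and to all the $z_k$, and their lengths make $z'_i$ a unit vector. For the other vertices let $z_k'=z_k$. Let $M'$ be the new Gram matrix.

We check that $M'\in\M_d$. Its entries are non-negative. A row indexed by a vertex in no heavy edge has sum at most that of the same row of $M$. In a row indexed by an endpoint of a heavy edge $e$, the two entries within $e$ sum to $2$, and the others sum to at most $M_e(d-1-M_e)$. This is at most $d-2$, since $d\ge3$.

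If $i$ is an endpoint of a heavy edge $e$, then $\|z_i-z_i'\|^2=(1-M_e)(2+M_e)\le3(1-M_e)$. For a light edge $kl$,
\[
1-M'_{kl}=\tfrac12\|z_k'-z_l'\|^2\le3(1-M_{kl})+\tfrac32\|z_k-z_k'\|^2+\tfrac32\|z_l-z_l'\|^2 .
\]
Summing with the weights $w_{kl}$, and using \eqref{eq:min},
\[
\sum_ew_e(1-M_e')\le3\sum_{e\text{ light}}w_e(1-M_e)+\frac92\sum_{e\text{ heavy}}a_e(1-M_e)\le720\,(1-\xi)W .
\]
The left side is at least $(1-Y)W$.
\end{proof}

\appendix
\section{Preparation of the states}\label{sec:circuits}

Our circuits may use ancillas and random bits, and may discard registers. Encode the basis vector of $\bigwedge(\C^d)$ indexed by $S\subset\{1,\dots,d\}$ in $d$ qubits. To implement \eqref{eq:iso}, first prepare $|S|^{-1/2}\sum_{a\in S}|a\rangle$ in a new register, controlled on $S$. Then, controlled on $a$, remove $a$ from $S$ and apply the sign $(-1)^{|\{b\in S:\,b<a\}|}$. This takes a number of gates polynomial in $d$.

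For a block of size $k\le d$, choose $S$ uniformly among the sets of size $k$, and apply \eqref{eq:iso} $k$ times. The output is the antisymmetrised product of the colours in $S$. Averaging over $S$ gives the maximally mixed antisymmetric state.

For the quasi-free state in Proposition \ref{prop:fermions}, diagonalise $\rho K$. For each colour and each vector of the eigenbasis, independently, occupy the corresponding mode with probability equal to its eigenvalue. Then rotate to the site basis, which takes $O(n^2d^2)$ Givens rotations \cite{Ki}.

\begin{thebibliography}{99}

\bibitem{AM} I. Affleck and J. B. Marston, Large-$n$ limit of the Heisenberg-Hubbard model: implications for high-$T_c$ superconductors, \emph{Phys. Rev. B} 37 (1988).

\bibitem{Al} G. Alon, Spectral comparison on Specht modules and mixing of the interchange process, arXiv:2610.22151.

\bibitem{AK} G. Alon and G. Kozma, Comparing with octopi, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56 (2020).

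\bibitem{AGM} A. Anshu, D. Gosset and K. Morenz, Beyond product state approximations for a quantum analogue of Max Cut, TQC 2020.

\bibitem{ALMPS} A. Apte, E. Lee, K. Marwaha, O. Parekh and J. Sud, Improved algorithms for Quantum MaxCut via partially entangled matchings, ESA 2025.

\bibitem{BBKL} A. Bakshi, A. Basu, P. Kothari and A. Li, Sharp bounds on the eigenvalues of Kikuchi graphs and applications to Quantum Max Cut, arXiv:2605.14994.

\bibitem{Bj} J. E. Bj\"ornberg, The free energy in a class of quantum spin systems and interchange processes, \emph{J. Math. Phys.} 57 (2016).

\bibitem{BGKT} S. Bravyi, D. Gosset, R. K\"onig and K. Temme, Approximation algorithms for quantum many-body problems, \emph{J. Math. Phys.} 60 (2019).

\bibitem{CKR} G. C\u{a}linescu, H. Karloff and Y. Rabani, Approximation algorithms for the 0-extension problem, \emph{SIAM J. Comput.} 34 (2005).

\bibitem{CLR} P. Caputo, T. M. Liggett and T. Richthammer, Proof of Aldous' spectral gap conjecture, \emph{J. Amer. Math. Soc.} 23 (2010).

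\bibitem{CJKKW} C. Carlson, Z. Jorquera, A. Kolla, S. Kordonowy and S. Wayland, Approximation algorithms for Quantum Max-$d$-Cut, arXiv:2309.10957.

\bibitem{Ed} J. Edmonds, Maximum matching and a polyhedron with 0,1-vertices, \emph{J. Res. Nat. Bur. Standards} 69B (1965).

\bibitem{FH} W. Fulton and J. Harris, \emph{Representation Theory: A First Course}, Springer, 1991.

\bibitem{GP} S. Gharibian and O. Parekh, Almost optimal classical approximation algorithms for a quantum generalization of Max-Cut, APPROX/RANDOM 2019.

\bibitem{HR} R. Hassin and S. Rubinstein, An approximation algorithm for maximum packing of 3-edge paths, \emph{Inform. Process. Lett.} 63 (1997).

\bibitem{JWX} F. G. Jeronimo, P. Wu and H. Xu, Optimal quantum de Finetti theorems via argmax rounding, arXiv:2608.02590.

\bibitem{JKKSW} Z. Jorquera, A. Kolla, S. Kordonowy, J. S. Sandhu and S. Wayland, Monogamy of entanglement bounds and improved approximation algorithms for qudit Hamiltonians, \emph{Quantum} 10 (2026), 2088.

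\bibitem{Ki} I. D. Kivlichan et al., Quantum simulation of electronic structure with linear depth and connectivity, \emph{Phys. Rev. Lett.} 120 (2018), 110501.

\bibitem{KSV} I. Klep, T. \v{S}trekelj and J. Vol\v{c}i\v{c}, Quantum Max $d$-Cut via qudit swap operators, arXiv:2503.20942.

\bibitem{LP} E. Lee and O. Parekh, An improved Quantum Max Cut approximation via maximum matching, ICALP 2024.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{OV} A. Okounkov and A. Vershik, A new approach to representation theory of symmetric groups, \emph{Selecta Math.} 2 (1996).

\bibitem{PT} O. Parekh and K. Thompson, An optimal product-state approximation for 2-local quantum Hamiltonians with positive terms, arXiv:2206.08342.

\bibitem{PM} S. Piddock and A. Montanaro, Universal qudit Hamiltonians, \emph{Comm. Math. Phys.} 382 (2021).

\bibitem{Ry} K. Ryan, On a class of orthogonal-invariant quantum spin systems on the complete graph, arXiv preprint, 2020.

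\bibitem{Sch} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{STH} M. Stroeks, B. M. Terhal and Y. Herasymenko, Optimizing fermionic Hamiltonians with classical interactions, arXiv:2510.02122.

\end{thebibliography}

\end{document}
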